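# Dynamic Independent Set of Squares: The Threshold is 4/3

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine, up to an arbitrarily small $\varepsilon$, the best approximation ratio for maintaining an independent set of axis-aligned squares in polylogarithmic update time.

First, we give a deterministic $(4/3+\varepsilon)$-approximation with $O_\varepsilon(\log^3 n)$ worst-case update time, for squares of arbitrary sizes. The best previous ratio was $4+\varepsilon$, and it was known only with an update time that is polynomial in $n$ or depends on the size ratio.

We then show that, under the Online Matrix-Vector conjecture, no $(4/3-\varepsilon)$-approximation can be maintained in $O(n^{\varepsilon/4})$ amortized time.

## 1 Introduction

Let $S$ be a set of $n$ closed axis-aligned squares in the plane. A subset of $S$ is *independent* if its squares are pairwise disjoint, and $\alpha(S)$ is the largest size of such a subset. An independent set is *$\rho$-approximate* if it has at least $\alpha(S)/\rho$ squares.

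**Geometric Independent Set.** Computing $\alpha(S)$ is NP-hard even for unit squares [FPT81]. Polynomial-time approximation schemes exist [Cha03, EJS05], but the exponent of their running time grows with $1/\varepsilon$. Repeatedly choosing the smallest available square gives ratio 4 [EKNS00].

**Dynamic Independent Set.** In the dynamic problem, $S$ starts empty and changes by insertions and deletions. After each update we must report the changes to an approximate solution.

**Previous Work.** Bhore, Cardinal, Iacono and Koumoutsos [BCIK20] obtained an expected ratio of 4128 in $O(\log^5 n)$ amortized time. Bhore and Chan [BC25a] later gave a simpler constant-factor algorithm, also amortized.

Ratio $4+\varepsilon$ is known in two settings. Henzinger, Neumann and Wiese [HNW20] achieve it in time polylogarithmic in $n$ and $N$, for squares of side at least 1 inside $[0,N]^2$. Cardinal, Iacono and Koumoutsos [CIK21] achieve it for arbitrary squares in $O(n^{3/4})$ worst-case time, and leave polylogarithmic worst-case time open. For unit squares, ratio $2+\varepsilon$ is possible in logarithmic time [BLN20].

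On the negative side, a lower bound of Marx [Mar07] excludes polylogarithmic update time for some unspecified ratio close to 1, assuming ETH [HNW20].

### 1.1 Our Results

Our first result strengthens the theorem of [BCIK20] on squares in both ratio and time, and removes randomization and amortization.

**Theorem 1.1.** *For every $\varepsilon>0$, a $(4/3+\varepsilon)$-approximate independent set of axis-aligned squares can be maintained deterministically in $O_\varepsilon(\log^3 n)$ worst-case time per insertion or deletion. Each update changes $O_\varepsilon(1)$ squares of the solution.*

The algorithm runs on a real RAM. It does not apply floors or logarithms to coordinates, as quadtree methods often do (see [BCHR26]). The dependence on $\varepsilon$ involves Ramsey numbers and is far from practical.

Our second result shows that the constant $4/3$ cannot be lowered. The *Online Matrix-Vector (OMv) conjecture* [HKNS15] says that, for every $\gamma>0$, no algorithm with error probability at most $1/3$ can multiply an $N\times N$ Boolean matrix by $N$ vectors arriving online in total time $O(N^{3-\gamma})$. We take the conjecture in the same machine model as the data structure.

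**Theorem 1.2.** *Let $0<\varepsilon\le 1/3$. Under the OMv conjecture, a $(4/3-\varepsilon)$-approximate independent set of axis-aligned squares cannot be maintained in $O(n^{\varepsilon/4})$ amortized time per update. This holds even if the ratio is only required in expectation against an oblivious adversary, and all side lengths are within a factor of 3.*

### 1.2 Other Related Work

**Other objects.** Constant ratios are known for disks in polylogarithmic time [BNTW24, BC25a], and for rectangles and fat objects in time $O(n^\delta)$ [BC25b].

**Conditional lower bounds.** Dallant and Iacono [DI21] prove such bounds for other dynamic geometric problems. Recent algorithms refute the 3SUM and APSP hypotheses and some hinted variants of OMv [AV26]. To our knowledge, the OMv conjecture itself remains open.

## 2 Outline of our Contributions

**Intuition.** Consider four squares arranged as a pinwheel around a small hole. Their four contacts impose a cyclic system of inequalities. Any three of the squares can be located greedily by range queries, but closing the cycle is hard. Both theorems say that one square per pinwheel is the whole price of fast updates.

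**The algorithm.** We proceed in four steps.

1. We show that a long sequence of "almost packings" of $k$ squares contains $3k/4$ disjoint squares (Section 3). The obstacles are the directed cycles of a planar digraph, which we break with the Lucchesi–Younger theorem. That theorem has been used before to find large acyclic sets in planar digraphs [GR14].
2. For constant $k\le\alpha(S)$, we find such a sequence with $O(\log n)$ range queries (Section 4). The search uses multiplicative weights in the style of [BG95].
3. We reduce to constant $k$ using a piercing set and geometric separators (Section 5). The separator follows [SW98, HM05], and the analysis of the recursion follows [Fre87].
4. We rebuild periodically and switch between solutions gradually, as in [CIK21] (Section 6). Each rebuild also produces the piercing set for the next one.

**The lower bound.** As in Marx's reduction [Mar07], a cycle of inequalities forces an equality. This lets one pinwheel test a block of a matrix, provided that two of its outer sides are blocked. Dedicated blocking squares would dilute the gap, so we block each pinwheel with other pinwheels that test smaller blocks (Section 7).

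**Notation.** The sides of a square $s$ have coordinates $x^-(s)<x^+(s)$ and $y^-(s)<y^+(s)$. We write $[k]=\{1,\dots,k\}$. Distances are in the $L_\infty$ norm and logarithms are binary.

## 3 Keeping Three Quarters of the Squares

**Definition 3.1.** Two $k$-tuples of squares $(s_u)$ and $(s'_u)$ are *compatible* if, for all $u\neq v$, we have $s_u\cap s'_v=\emptyset$ or $s'_u\cap s_v=\emptyset$.

The squares within one tuple need not be disjoint. This section proves the following.

**Lemma 3.2.** *For every $k$ there is $L=L(k)$ such that the entries of any $L$ pairwise compatible $k$-tuples of squares include $\lceil 3k/4\rceil$ pairwise disjoint squares. Repeated tuples are allowed.*

We use the planar form of the Lucchesi–Younger theorem.

**Fact 3.3** [LY78]. *In a planar digraph, the minimum number of arcs meeting all directed cycles equals the maximum number of arc-disjoint directed cycles.*

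### 3.1 From Tuples to Touching Rectangles

Let $s_u^i$ be entry $u$ of tuple $i$. Enlarge every entry slightly about its center, so that no two parallel sides share a coordinate and disjoint entries stay disjoint.

A *track* is one of the $4k$ sequences $x_u^\pm=(x^\pm(s_u^i))_i$ and $y_u^\pm=(y^\pm(s_u^i))_i$. We only compare tracks of the same axis. Color each pair $i<j$ by the outcomes of all comparisons of $f^i$ with $g^j$, over all tracks $f,g$, including $f=g$. For large $L$, Ramsey's theorem gives a monochromatic set of $\max(k,5)$ indices. Keep only these, and renumber them.

For $i\ne j$, the truth of $f^i<g^j$ now depends only on whether $i<j$. Hence exactly one of the following holds:

- $f\prec g$, meaning that $f^i<g^j$ for all $i\neq j$;
- $g\prec f$;
- $f$ and $g$ *rise together*: $f^i<g^j$ exactly when $i<j$;
- $f$ and $g$ *fall together*: $f^i<g^j$ exactly when $i>j$.

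**Claim 3.4.** *There are integer ranks $\rho(f)$ such that $f\prec g$ if and only if $\rho(f)<\rho(g)$. The tracks of any one rank all rise together or all fall together.*

*Proof.* The relation $\prec$ is asymmetric. To obtain ranks, it suffices to show that $f\prec g$ implies $f\prec h$ or $h\prec g$. If $h\not\prec g$, then $g^p<h^3$ for $p=2$ or $p=4$. Thus $f^1<g^p<h^3$ and $f^5<g^p<h^3$, which gives $f\prec h$.

If $f$ and $g$ rise together, then $f^1<g^2<f^3$, so $f$ is increasing, and likewise $g$. Tracks that fall together are decreasing. No track is both. ∎

If $x_u^-\not\prec x_u^+$ for some $u$, then $x^+(s_u^i)<x^-(s_u^j)$ for all $i<j$ or for all $i>j$. The squares $s_u^1,\dots,s_u^k$ are then pairwise disjoint, and we are done. The same applies to $y$. So we may assume that every rectangle

$$Q_u=[\rho(x_u^-),\rho(x_u^+)]\times[\rho(y_u^-),\rho(y_u^+)]$$

is nondegenerate. If the interiors of $Q_u$ and $Q_v$ met, then $s_u^i$ would meet $s_v^j$ for all $i\neq j$, contradicting compatibility. So the rectangles have disjoint interiors.

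Give a *direction* to each line supporting a side of a rectangle. A vertical line is directed to the right if its tracks rise, and to the left otherwise. Horizontal lines are directed up or down in the same way. A *contact line* of two touching rectangles is an axis-parallel line separating their interiors. There is one if they share a segment, and there are two if they share only a corner.

Define a digraph $G$ on $[k]$. It has an arc $u\to v$ if $Q_u$ touches $Q_v$ and every contact line is directed from $Q_u$ toward $Q_v$.

**Claim 3.5.** *If $u\ne v$, $i>j$ and $s_u^i$ meets $s_v^j$, then $u\to v$.*

*Proof.* Since the squares meet, neither $x_u^+\prec x_v^-$ nor $x_v^+\prec x_u^-$, and likewise for $y$. So $Q_u$ touches $Q_v$. Consider a contact line, say $\rho(x_u^+)=\rho(x_v^-)$. We have $x^-(s_v^j)<x^+(s_u^i)$ with $j<i$, so these tracks rise together. The line is therefore directed toward $Q_v$. The other three positions are symmetric. ∎

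### 3.2 Breaking the Cycles

**Claim 3.6.** *Every directed cycle of $G$ has at least four vertices.*

*Proof.* Cycles of length two are excluded by the definition. Three pairwise touching rectangles have a common point $p$. Near $p$, each covers one quadrant or two adjacent quadrants. If one of them covers two, take the line through $p$ bounding it. Otherwise take the vertical line through $p$.

In both cases the line separates one rectangle from the other two, and it is a contact line for both separated pairs. A directed triangle would cross it in both directions, which is impossible. ∎

Let $G'$ have two vertices $u^-,u^+$ for each $u$. It has an *inner* arc $u^-\to u^+$ for each $u$, and an arc $u^+\to v^-$ for each arc $u\to v$ of $G$.

**Claim 3.7.** *The digraph $G'$ is planar.*

*Proof.* Call a side of $Q_u$ an *exit* if its line is directed away from $Q_u$, and an *entry* otherwise. If both vertical sides are exits, the width of $s_u^i$ increases with $i$. If both horizontal sides are entries, its height decreases. These cannot both happen, because the $s_u^i$ are squares. The same holds with the axes exchanged. Hence exits and entries do not alternate, and the exits are consecutive around $Q_u$.

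For an arc $u\to v$, let $p_{uv}$ be the midpoint of $Q_u\cap Q_v$. It lies only on exits of $Q_u$ and only on entries of $Q_v$.

These points are distinct. The midpoint of a shared segment belongs to no third rectangle. At a shared corner, the directions of the two lines determine the quadrants of the tail and the head, so at most one arc uses the point.

Now cut each $Q_u$ along a curve into two parts, one bordering its entries and one bordering its exits. Place $u^-$ in the first part and $u^+$ in the second. Join them to each other and to their points $p_{vu}$ and $p_{uv}$ by noncrossing curves inside $Q_u$. This draws $G'$ without crossings. ∎

*Proof of Lemma 3.2.* By Claim 3.6, every directed cycle of $G'$ uses at least four of the $k$ inner arcs. By Fact 3.3, some $\lfloor k/4\rfloor$ or fewer arcs meet all directed cycles of $G'$. Delete $u$ from $G$ whenever one of these arcs leaves $u^-$ or $u^+$. What remains is acyclic and has at least $\lceil 3k/4\rceil$ vertices.

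Number these vertices $i(u)=1,2,\dots$ in topological order. By Claim 3.5, the squares $s_u^{i(u)}$ are pairwise disjoint. ∎

## 4 Finding Small Independent Sets

### 4.1 The Window Query Data Structure

A *window* is an axis-parallel rectangle, possibly unbounded, each side of which may be open or closed.

**Lemma 4.1.** *We can maintain $S$ in $O(\log^3 n)$ worst-case time per update so that the following queries are supported in worst-case time.*

- *Return some square contained in a given window, if there is one, in $O(\log^2 n)$ time.*
- *Return the smallest such square, in $O(\log^3 n)$ time.*
- *Return the $i$-th smallest of the $2n$ numbers $x^+(s),y^+(s)$, in $O(\log n)$ time.*

*Proof.* Put $\kappa(s)=y^-(s)-x^-(s)=y^+(s)-x^+(s)$. Once $\kappa$ is fixed, one of the window's two lower bounds implies the other, and the same holds for its upper bounds. So the $\kappa$-axis splits into $O(1)$ intervals, on each of which the query has one lower bound and one upper bound.

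A balanced search tree with subtree minima answers one-dimensional range-minimum queries in $O(\log n)$ time. Each additional range restriction multiplies the worst-case query and update times by $O(\log n)$ [WL85]. For the first query, restrict $\kappa$ and the lower coordinate, and minimize the upper coordinate. For the second, restrict all three and minimize the side length. The third query uses an order-statistics tree. ∎

### 4.2 A Search Game

Fix constants $m$ and $L$. A set $F\subseteq[N]^m$ is hidden. We may *test* a box, that is, a product of integer intervals. Each box is either *positive* or *negative*, and every box that meets $F$ is positive. Other boxes may be positive too. A *hyperplane* is obtained by fixing one coordinate.

**Lemma 4.2.** *Let $m\ge1$, and let $N=b\ge2$ be a power of two. With $O(\log b)$ tests we can find either*

1. *$L$ positive boxes whose intervals are pairwise disjoint in every coordinate, or*
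2. *at most $16m^2L$ hyperplanes covering $F$.*

*The decision tree of this strategy can be built in $b^{O(1)}$ time.*

*Proof.* Let $\eta=1/(4mL)$. Give every point weight 1, and let $W$ denote the total weight at the start of a round. Play $R=(4m/\eta)\log b$ rounds as follows.

If some hyperplane has weight at least $\eta W$, record it and halve the weights of its points.

Otherwise, cut each axis greedily into at most $1/\eta+1$ intervals whose slabs have weight less than $2\eta W$. Test the $O(1)$ boxes of the resulting grid, and set all weights in negative boxes to zero. If at most $W/2$ remains, go to the next round. If more remains, pick positive grid boxes one at a time, each avoiding the slabs of the earlier ones. A picked box rules out weight less than $2m\eta W=W/(2L)$. So we can pick $L$ boxes, and we stop with outcome 1.

Suppose that we never stop. Each round multiplies the total weight by at most $1-\eta/2$, so the final weight is at most $b^m2^{-\eta R/2}=b^{-m}$. A point of $F$ is never set to zero, so it was halved at least $m\log b$ times. One of the $m$ hyperplanes through it was thus recorded at least $\log b$ times. There are at most $R/\log b=16m^2L$ such hyperplanes, which gives outcome 2.

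The decision tree is binary and has depth $O(\log b)$. Each of its nodes can be computed by brute force in $b^{O(1)}$ time. ∎

Call two boxes *separated* if, in each coordinate, their intervals are disjoint or are the same single point.

**Lemma 4.3.** *Let $N=b^D$ for a constant $D$, and suppose that the trees of Lemma 4.2 are available in all dimensions up to $m$. With $O(\log b)$ tests and $O(\log b)$ further time, we can find $L$ pairwise separated positive boxes or conclude that $F=\emptyset$.*

*Proof.* We recurse on boxes, starting from $[N]^m$. If the current box is a point, test it, and return $L$ copies of it if it is positive.

Otherwise, split each of its non-singleton intervals into $b$ equal parts. Apply Lemma 4.2 to the resulting grid, where the hidden set consists of the cells that meet $F$. Outcome 1 gives $L$ separated positive boxes. Outcome 2 gives $O(1)$ slabs that cover the part of $F$ in the current box, and we recurse on each.

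Each recursive step divides one interval length by $b$. The depth is therefore at most $mD$, and there are $O(1)$ calls. If none succeeds, $F$ is empty. ∎

**Building the trees.** We take $b\ge2$ to be the least power of two with $b^D\ge2n$. The trees do not depend on the input or on $D$. For a sufficiently large constant $D$, the trees for all powers of two up to $b$ can be built in $O(\sqrt n)$ total time. We build them in increasing order of $b$, spending a constant number of steps per update. At least $n$ updates precede any moment at which $|S|=n$, so the trees are always ready.

### 4.3 From Boxes to Squares

**Lemma 4.4.** *Let $\mathcal F$ consist of the squares of $S$ contained in at least one of $O_K(1)$ given windows, and suppose that $\alpha(\mathcal F)\le K$. We can find an independent subset of $\mathcal F$ of size at least $\frac34\alpha(\mathcal F)$ in $O_K(\log^3 n)$ time.*

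*Proof.* Let $z_1\le\dots\le z_N$ be the numbers $x^+(s),y^+(s)$, padded to length $N=b^D$ by repeating the last one. Fix $k\le K$, and let $m=\binom k2$ and $L=L(k)$.

A *pattern* assigns to each pair $e\subseteq[k]$ an axis, and declares one element of $e$ *low* and the other *high*. Write $\mathrm{lo}_e(s)$ and $\mathrm{hi}_e(s)$ for the two coordinates of $s$ on that axis. Given a pattern, call a box $\prod_e E_e\subseteq[N]^m$ positive if for each $u\in[k]$ there is a square $s_u\in\mathcal F$ such that

$$\mathrm{hi}_e(s_u)\le z_{\max E_e}\ \text{ whenever $u$ is low in $e$},\qquad \mathrm{lo}_e(s_u)> z_{\min E_e}\ \text{ whenever $u$ is high in $e$}.$$

A test takes $O_K(1)$ window queries, and a positive test yields a tuple $(s_u)$. Let $F$ be the set of positive one-point boxes. Every box that meets $F$ is positive.

If $\mathcal F$ has $k$ disjoint squares, then $F\neq\emptyset$ for some pattern. Indeed, for each pair we take an axis that separates it, with the upper coordinate of the low square as the threshold.

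Separated positive boxes yield compatible tuples $(s_u)$ and $(s'_u)$. To see this, let $e=\{u,v\}$ with $u$ low, and assume by symmetry that $\max E_e\le\min E'_e$. Then

$$\mathrm{hi}_e(s_u)\le z_{\max E_e}\le z_{\min E'_e}<\mathrm{lo}_e(s'_v),$$

so $s_u\cap s'_v=\emptyset$.

Run Lemma 4.3 for every $k\le K$ and every pattern, and collect the squares of the returned boxes. By Lemma 3.2 with $k=\alpha(\mathcal F)$, these $O_K(1)$ squares include an independent set of the required size. We find it by exhaustive search. In total we make $O_K(\log n)$ queries, each costing $O(\log^2 n)$. ∎

## 5 Static Squares: The Separator Approach

A point set *pierces* $S$ if every square of $S$ contains one of its points.

### 5.1 From a Piercing Set to Small Groups

**Lemma 5.1.** *There is a constant $c_0$ such that the following holds for every sufficiently large constant $K$. Given a set $P$ piercing $S$, we can compute in $O_K(|P|\log^2|P|)$ time a point set $Y$ and descriptions of $O(|P|)$ groups $\mathcal F_i\subseteq S$ such that:*

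1. *$|Y|\le c_0|P|/\sqrt K$, and $Y=\emptyset$ if $|P|\le K$;*
2. *every square of $S$ that contains no point of $Y$ belongs to a group;*
3. *squares from different groups are disjoint, and $\alpha(\mathcal F_i)\le K$;*
4. *each group consists of the squares of $S$ contained in one of $O_K(1)$ windows;*
5. *the group of a given square, if any, can be found in $O_K(\log|P|)$ time.*

*Proof.* We build a binary tree. Each node has a set $A$ of *anchors* and a disjoint set $X$ of *obstacles*, and its size is $m=|A\cup X|$. A *bubble* of the node is any axis-aligned square, not necessarily in $S$, that contains an anchor and no obstacle. The root has $A=P$ and $X=\emptyset$. A node of size at most $K$ is a leaf, and its group consists of the squares of $S$ contained in one of its bubbles.

**Choosing a separator.** Suppose that $m>K$, and let $k=\lfloor m/50\rfloor$. Every $k$-th $x$-coordinate and every $k$-th $y$-coordinate of the $m$ points, in sorted order, define a grid of $O(1)$ candidates. Any square containing $k$ of the points contains a candidate.

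Choose the candidate $o$ that minimizes the distance $r>0$ to its $k$-th nearest point. Every square of side less than $r$ then contains fewer than $k$ points. The square of radius $2r$ about $o$ is covered by 25 such squares, so it contains at most $m/2$ points.

Let $g=\lceil\sqrt m\rceil$ and $w=r/(4g)$. For $i\in[g]$, consider the square of radius $r+(4i-2)w$ about $o$. Its *band* is the set of points within distance $w$ of its boundary. The bands are disjoint, so one of these squares, $Z$, has at most $\sqrt m$ of the points in its band.

Let $X_Z$ consist of the anchors in this band and the points of the lattice $o+w\mathbb Z^2$ in this band. Then $|X_Z|\le c\sqrt m$ for an absolute constant $c$. The two children are

$$\big((A\setminus X_Z)\cap Z,\ (X\cap Z)\cup X_Z\big)\qquad\text{and}\qquad\big((A\setminus X_Z)\setminus Z,\ (X\setminus Z)\cup X_Z\big).$$

Let $Y$ be the union of all the sets $X_Z$.

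**Correctness.** A square that meets $\partial Z$ contains a lattice point of the band if its side is at least $w$, and it lies inside the band otherwise. In neither case is it a bubble of a child. So the bubbles of the two children lie on opposite sides of $\partial Z$, and they are bubbles of the parent. Conversely, a bubble of the parent that avoids $X_Z$ is a bubble of a child.

Every square of $S$ is a bubble of the root, so property 2 follows, as does the first half of property 3. By induction down the tree, every point of $P$ in a bubble of a node is an anchor of that node. Since $P$ pierces $S$, this gives $\alpha(\mathcal F_i)\le K$.

A square avoids the obstacles of a leaf exactly when it lies in one of at most $4^K$ open windows, obtained by choosing a side of each obstacle. Let $V$ be such a window, let $\omega\le\infty$ be its shorter side, and let $a\in V$ be an anchor. A square $s\subseteq V$ lies in a square inside $V$ that contains $a$ exactly when all points of $s$ are at distance less than $\omega$ from $a$. This condition defines a window, which proves property 4.

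For property 5, descend the tree according to the side of each $\partial Z$ on which a corner of the square lies. Then check the windows of the leaf.

**Size and running time.** For large $K$, the sizes of the children satisfy

$$\frac m{60}\le m_1,m_2\le0.99m,\qquad \max(m_1,m_2)\ge \frac m2,\qquad m\le m_1+m_2\le m+2c\sqrt m.$$

Hence the depth is $O(\log|P|)$, and $\sqrt{m_1}+\sqrt{m_2}\ge\frac{13}{12}\sqrt m$.

Assume that the root is not a leaf. Let $\Sigma$ be the sum of $\sqrt m$ over internal nodes, and let $M$ be the total size of the leaves. Each leaf has size at least $K/60$. Summing the inequalities over the tree gives

$$M\le|P|+2c\Sigma,\qquad \Sigma\le12\sum_{\text{leaves}}\sqrt m\le\frac{12M}{\sqrt{K/60}}.$$

For large $K$ we get $M\le2|P|$ and $|Y|\le c\Sigma=O(|P|/\sqrt K)$. Each level of the tree has total size at most $M$, and a node takes $O(m\log m)$ time. ∎

### 5.2 Summary

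**Lemma 5.2.** *In the setting of Lemma 5.1, and given the structure of Lemma 4.1, we can compute in $O_K(|P|\log^3n)$ further time:*

- *independent sets $I_i\subseteq\mathcal F_i$ with $\sum_i|I_i|\ge\frac34(\alpha(S)-|Y|)$;*
- *a set of at most $4\alpha(S)+|Y|$ points piercing $S$.*

*Proof.* At most $|Y|$ squares of an optimal solution belong to no group. Applying Lemma 4.4 to each group gives the first item.

For the second, repeatedly choose in each group the smallest square disjoint from those already chosen. This takes $O_K(1)$ queries per group. Every square of the group meets a chosen square that is no larger, and hence contains one of its corners. The chosen squares of all groups are pairwise disjoint, so they have at most $4\alpha(S)$ corners. Output these corners together with $Y$. ∎

## 6 Dynamization

Choose an integer $p\ge20$ with $(3/4-8/p)^{-1}\le4/3+\varepsilon$. Then choose $K\ge22$ large enough for Lemma 5.1 and such that $c_0/\sqrt K\le1/(22p)$.

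**Phases.** Let $I$ be the maintained solution. A deleted square is always removed from $I$ at once. We divide the updates into phases. Just after the first update of a phase, let $S_0$ be the current set of squares, and put

$$a=\alpha(S_0),\qquad q=|I|,\qquad g=\lfloor q/p\rfloor\le a/p.$$

The phase consists of this update and the next $g$. Primes denote the values of the previous phase, which are zero initially. The sets $S_0'$ and $S_0$ differ by $g'+1$ updates, so $|a-a'|\le g'+1$.

**Implementation.** Let $J$ be a copy of $I$ made at the start of the phase. The following work is spread evenly over its $g+1$ updates.

1. Bring the structure of Lemma 4.1 from $S'_0$ to $S_0$. Add a corner of each newly inserted square to the piercing set produced by the previous phase, and call the result $P$.
2. Apply Lemmas 5.1 and 5.2 to $S_0$ and $P$.
3. Remove from $J$ the squares that belong to no group.
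4. For each group in turn, replace the squares of $J$ in $\mathcal F_i$ by $I_i$ if this increases $|J|$.

At all times, $I$ is $J$ minus the squares deleted since the phase began. By property 3 of Lemma 5.1, it is independent.

**Lemma 6.1.** *In every phase, $|P|\le11(a+1)$ and $|Y|\le a/p$.*

*Proof.* From $a'\le a+a'/p+1$ we get $a'\le2(a+1)$. By induction,

$$|P|\le4a'+a'/p+g'+1\le5a'+1\le11(a+1).$$

If $|P|\le K$, then $Y$ is empty. Otherwise $a\ge1$, so $|P|\le22a$ and $|Y|\le a/p$. ∎

*Proof of Theorem 1.1.* **Approximation ratio.** At the end of a phase,

$$|I|\ge\tfrac34(a-a/p)-g\ge(3/4-2/p)\,a.\tag{1}$$

If $g=0$, this is all we need. Otherwise $a\ge p$. Then $|a-a'|\le(a+a')/p$, and so $a'\ge(1-2/p)a$. Applying (1) to the previous phase gives

$$q\ge(3/4-2/p)a'-1\ge(3/4-5/p)a.$$

During the phase, step 3 removes at most $|Y|$ squares, and at most $g$ more are deleted. Hence $|I|\ge(3/4-7/p)a$ throughout. Since $\alpha(S)\le(1+1/p)a$, we obtain $|I|\ge(3/4-8/p)\alpha(S)$.

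**Running time.** By (1) we have $a'=O(q+1)$. So $g'$, $a$ and $|P|$ are all $O(q+1)=O_\varepsilon(g+1)$. The phase therefore takes $O_\varepsilon((g+1)\log^3n)$ steps, or $O_\varepsilon(\log^3n)$ per update. Here $n$ changes by at most a constant factor over two consecutive phases.

Each removal in step 3 and each replacement in step 4 changes at most $2K$ squares. We perform each one atomically and count it as $\log^3n$ steps. An update then makes $O_\varepsilon(1)$ changes. ∎

## 7 The Lower Bound

We reduce from the following problem. Given an $N\times N$ Boolean matrix $M$ and $N$ pairs of vectors $(u,v)$ arriving online, decide for each pair whether there is a *witness*: an entry $(x,y)$ with $u_x=M_{xy}=v_y=1$. Under the OMv conjecture, this cannot be done in time $O(N^{3-\gamma})$ with error probability at most $1/3$, for any $\gamma>0$ [HKNS15, Theorem 2.4].

### 7.1 The Construction

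Let $t=\lceil1/\varepsilon\rceil$. By padding, assume that $N=r^{t+1}$ for an integer $r$.

**Blocks.** For $\ell=0,\dots,t$, cut $M$ into $r^\ell\times r^\ell$ equal *level-$\ell$ blocks*. We index them by $(X,Y)$, starting from 0. The entries of a block are indexed by $j\in\{0,\dots,r^{2(t+1-\ell)}-1\}$, in the same way for all blocks of a level. Thus $(X,j)$ determines a row of $M$, and $(Y,j)$ determines a column. The reduction keeps a nested sequence of *current* blocks $(X_\ell,Y_\ell)$.

**Layout.** A *pinwheel* has four *slots*:

$$\mathsf a=[0,7]\times[5,12],\quad \mathsf b=[7,12]\times[3,8],\quad \mathsf c=[5,8]\times[0,3],\quad \mathsf d=[0,5]\times[0,5].$$

For all integers $i,i'\ge0$ with $i+i'\le t$, place a pinwheel translated by $(12i,12i')$, and give it level $i+i'+1$. There are $T=(t+1)(t+2)/2$ pinwheels, of which $t+1$ have the last level, $t+1$. Every other pinwheel has an upper neighbor and a right neighbor, both on the next level.

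The touching pairs of slots are exactly the following:

- $\mathsf{ab}$, $\mathsf{bc}$, $\mathsf{cd}$ and $\mathsf{da}$ within a pinwheel;
- $\mathsf a$ with $\mathsf c$ and $\mathsf d$ of the upper neighbor;
- $\mathsf b$ with $\mathsf a$ and $\mathsf d$ of the right neighbor.

Each of these pairs shares a segment of length at least 1. All other pairs are at distance at least 1.

**Squares.** Let $H=2N$ and $\delta_\ell=(100N^3)^{-\ell}$. Let $\lambda_1=\mu_1=0$, and

$$\lambda_{\ell+1}=\delta_\ell\,(X_\ell+Y_\ell+\tfrac12),\qquad \mu_{\ell+1}=\delta_\ell\,(\tfrac12-Y_\ell).$$

A pinwheel of level $\ell\le t$ holds the following squares:

- $\mathsf a(Y,j)$, for each of the $r$ values of $Y$ inside the current level-$(\ell-1)$ block, whenever $v$ is 1 at column $(Y,j)$;
- $\mathsf b(X,Y,j)$, for every 1-entry of $M$;
- $\mathsf c(j)$, whenever $u$ is 1 at row $(X_\ell,j)$;
- $\mathsf d(j)$, for every $j$.

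Their sides, relative to the pinwheel, are given below. We omit the subscript $\ell$ on $\delta,\lambda,\mu$. In each row, the width equals the height.

| | left | right | bottom | top |
|---|---|---|---|---|
| $\mathsf a$ | $\lambda+\delta(2Hj+3Y+1)$ | $7+\delta(Hj+2Y)$ | $5+\lambda+\delta(Hj+1)$ | $12-\delta Y$ |
| $\mathsf b$ | $7+\delta(Hj+2Y+1)$ | $12+\delta(X+Y)$ | $3+\delta(2X+1-Hj)$ | $8+\delta(3X-Y-2Hj)$ |
| $\mathsf c$ | $5+2\lambda-\mu+\delta(1-Hj)$ | $8+2\lambda-2\mu+\delta(2X_\ell+1-2Hj)$ | $\mu$ | $3+\delta(2X_\ell-Hj)$ |
| $\mathsf d$ | $\lambda$ | $5+2\lambda-\mu-\delta Hj$ | $\mu+2\delta Hj$ | $5+\lambda+\delta Hj$ |

A pinwheel of level $t+1$ holds one square per slot, given by the table with $X=Y=X_\ell=j=0$.

The $\mathsf b$-squares of levels up to $t$ depend only on $M$, so they never have to move. After scaling, all coordinates are integers with $O_\varepsilon(\log N)$ bits.

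### 7.2 Correctness

Every term containing $\delta_\ell$ in the table has absolute value at most $8N^3\delta_\ell=0.08\,\delta_{\ell-1}$. Also $|\lambda|,|\mu|\le1/50$. So every side is within $1/4$ of the corresponding side of its slot, and all side lengths lie in $[2.5,7.5]$.

It follows that squares of the same slot intersect, and squares of non-touching slots are disjoint. For touching slots, only the two facing sides matter. Using subscripts for the indices of each square, the table gives the following necessary and sufficient conditions for disjointness.

| pair | condition |
|---|---|
| $\mathsf a,\mathsf b$ | $j_{\mathsf a}<j_{\mathsf b}$, or $j_{\mathsf a}=j_{\mathsf b}$ and $Y_{\mathsf a}\le Y_{\mathsf b}$ |
| $\mathsf b,\mathsf c$ | $j_{\mathsf b}<j_{\mathsf c}$, or $j_{\mathsf b}=j_{\mathsf c}$ and $X_\ell\le X_{\mathsf b}$ |
| $\mathsf c,\mathsf d$ | $j_{\mathsf c}\le j_{\mathsf d}$ |
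| $\mathsf d,\mathsf a$ | $j_{\mathsf d}\le j_{\mathsf a}$ |
| $\mathsf a$ and any $\mathsf c$- or $\mathsf d$-square of the upper neighbor | $Y_\ell\le Y_{\mathsf a}$ |
| $\mathsf b$ and any $\mathsf a$- or $\mathsf d$-square of the right neighbor | $X_{\mathsf b}+Y_{\mathsf b}\le X_\ell+Y_\ell$ |

The last two rows hold because the neighbor's facing side is within $0.08\,\delta_\ell$ of $12+\mu_{\ell+1}$ or $12+\lambda_{\ell+1}$, respectively.

**Lemma 7.1.** *If the current level-$t$ block contains a witness, then $\alpha(S)=4T$. If $M$ contains no witness, then $\alpha(S)\le3T+t+1$.*

*Proof.* In the first case, the witness has some index $j$ in the current block of each level $\ell\le t$. Choose $\mathsf a(Y_\ell,j)$, $\mathsf b(X_\ell,Y_\ell,j)$, $\mathsf c(j)$ and $\mathsf d(j)$ in every pinwheel of that level, and choose all squares of the last level. All the conditions hold.

In the second case, fix an independent set, and call a pinwheel *full* if all four of its slots are used. Consider a full pinwheel of level $\ell\le t$. The first four conditions force its four indices $j$ to be equal. They then give $Y_{\mathsf a}\le Y_{\mathsf b}$ and $X_\ell\le X_{\mathsf b}$.

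If the last two conditions also held, we would have $Y_{\mathsf a}=Y_{\mathsf b}=Y_\ell$ and $X_{\mathsf b}=X_\ell$. The entry $(X_\ell,Y_\ell,j)$ would then be a witness. So either the upper neighbor leaves both $\mathsf c$ and $\mathsf d$ empty, or the right neighbor leaves both $\mathsf a$ and $\mathsf d$ empty. Charge the full pinwheel to that neighbor.

A pinwheel can be charged at most twice. If it is charged once, it has at least two empty slots, and if twice, at least three. Hence the number of empty slots is at least the number of non-full pinwheels plus the number of charges. This sum is at least $T-(t+1)$. ∎

### 7.3 The Reduction

*Proof of Theorem 1.2.* First insert all $\mathsf b$-squares of levels up to $t$. For each pair $(u,v)$, call $\mathrm{Visit}(1)$, which is defined as follows.

- For $\ell\le t$, $\mathrm{Visit}(\ell)$ inserts the $\mathsf a$- and $\mathsf d$-squares of level $\ell$. For each of the $r$ choices of $X_\ell$, it inserts the $\mathsf c$-squares, calls $\mathrm{Visit}(\ell+1)$ for each of the $r$ choices of $Y_\ell$, and deletes the $\mathsf c$-squares. Finally it deletes the $\mathsf a$- and $\mathsf d$-squares.
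- $\mathrm{Visit}(t+1)$ inserts the squares of the last level, reads the size of the solution, and deletes them.

We report a witness if some reading exceeds $3T+t+1$. The sequence of updates does not depend on the readings.

**Correctness.** By Lemma 7.1, a report is never wrong. If there is a witness, then $\alpha(S)=4T$ at some reading. We have

$$\frac{4T}{3T+t+1}=\frac43-\frac8{9t+24}>\frac43-\varepsilon.$$

So the expected value of that reading exceeds $3T+t+1$ by a positive constant. The reading is at most $4T$, so we report with probability $\Omega_\varepsilon(1)$. With $O_\varepsilon(\log N)$ independent copies, all $N$ answers are correct with probability at least $2/3$.

**Running time.** For each pair $(u,v)$, there are $r^{2(\ell-1)}$ calls to $\mathrm{Visit}(\ell)$. Each makes $O_\varepsilon(r\cdot r^{2(t+1-\ell)})$ updates of its own. A pair therefore costs $O_\varepsilon(N^2/r)$ updates.

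There are $n=O_\varepsilon(N^2)$ squares at any time. Since $t+1<1/\varepsilon+2\le5/(3\varepsilon)$, we have $r\ge N^{3\varepsilon/5}$. An amortized update time of $O(n^{\varepsilon/4})$ would give total time

$$O_\varepsilon\big(N^{3}r^{-1}N^{\varepsilon/2}\log N\big)=O_\varepsilon\big(N^{3-\varepsilon/10}\log N\big),$$

contradicting the conjecture. ∎

### 7.4 Beyond Squares

Our theorems do not decide whether a ratio of exactly $4/3$ can be maintained in polylogarithmic time. Theorem 1.2 carries over to hypercubes in any higher dimension, by standing a hypercube on each square. Theorem 1.1 does not carry over, because Section 3 relies on planarity. The thresholds for hypercubes, for disks and for weighted squares remain open.

## References

- [AV26] J. Alman, V. Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783.
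- [BC25a] S. Bhore, T. M. Chan. Dynamic independent set of disks (and hypercubes) made easier. SOSA 2025.
- [BC25b] S. Bhore, T. M. Chan. Fast static and dynamic approximation algorithms for geometric optimization problems. SODA 2025.
- [BCHR26] S. de Berg, J. Conradi, I. van der Hoog, E. Rotenberg. Dynamic quadtrees and the Real-RAM. arXiv:2611.41285.
- [BCIK20] S. Bhore, J. Cardinal, J. Iacono, G. Koumoutsos. Dynamic geometric independent set. arXiv:2007.08643.
- [BG95] H. Brönnimann, M. T. Goodrich. Almost optimal set covers in finite VC-dimension. Discrete Comput. Geom., 1995.
- [BLN20] S. Bhore, G. Li, M. Nöllenburg. An algorithmic study of fully dynamic independent sets for map labeling. arXiv:2002.07611.
- [BNTW24] S. Bhore, M. Nöllenburg, C. D. Tóth, J. Wulms. Fully dynamic maximum independent sets of disks in polylogarithmic update time. SoCG 2024.
- [Cha03] T. M. Chan. Polynomial-time approximation schemes for packing and piercing fat objects. J. Algorithms, 2003.
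- [CIK21] J. Cardinal, J. Iacono, G. Koumoutsos. Worst-case efficient dynamic geometric independent set. arXiv:2108.08050, revised version.
- [DI21] J. Dallant, J. Iacono. Conditional lower bounds for dynamic geometric measure problems. arXiv:2112.10095.
- [EJS05] T. Erlebach, K. Jansen, E. Seidel. Polynomial-time approximation schemes for geometric intersection graphs. SIAM J. Comput., 2005.
- [EKNS00] A. Efrat, M. J. Katz, F. Nielsen, M. Sharir. Dynamic data structures for fat objects and their applications. Comput. Geom., 2000.
- [FPT81] R. J. Fowler, M. S. Paterson, S. L. Tanimoto. Optimal packing and covering in the plane are NP-complete. Inform. Process. Lett., 1981.
- [Fre87] G. N. Frederickson. Fast algorithms for shortest paths in planar graphs, with applications. SIAM J. Comput., 1987.
- [GR14] N. Golowich, D. Rolnick. Acyclic subgraphs of planar digraphs. arXiv:1407.8045.
- [HKNS15] M. Henzinger, S. Krinninger, D. Nanongkai, T. Saranurak. Unifying and strengthening hardness for dynamic problems via the online matrix-vector multiplication conjecture. STOC 2015.
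- [HM05] S. Har-Peled, S. Mazumdar. Fast algorithms for computing the smallest $k$-enclosing circle. Algorithmica, 2005.
- [HNW20] M. Henzinger, S. Neumann, A. Wiese. Dynamic approximate maximum independent set of intervals, hypercubes and hyperrectangles. SoCG 2020.
- [LY78] C. L. Lucchesi, D. H. Younger. A minimax theorem for directed graphs. J. London Math. Soc., 1978.
- [Mar07] D. Marx. On the optimality of planar and geometric approximation schemes. FOCS 2007.
- [SW98] W. D. Smith, N. C. Wormald. Geometric separator theorems and applications. FOCS 1998.
- [WL85] D. E. Willard, G. S. Lueker. Adding range restriction capability to dynamic data structures. J. ACM, 1985.
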